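\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathscr H}
\newcommand{\EE}{\mathscr E}
\newcommand{\KK}{\mathscr K}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Khrushchev theory on the real line]
{Khrushchev theory on the real line: \\ limits of Nevanlinna functions,
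\\ unbounded Jacobi matrices \\ and quantization of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum and Vel\'azquez proved a Khrushchev formula for orthogonal
polynomials on the real line: if the Jacobi matrix is self-adjoint, the
Nevanlinna function of $p_n^\dag\,d\mu\,p_n$ is the sum of a Schur iterate and
an inverse Schur iterate. They left open the corresponding Khrushchev theory.
We remove the self-adjointness hypothesis and study the limits of these sums
with no boundedness assumption.

In the scalar case we find all the limits and characterize convergence in
terms of the Jacobi matrix. Every non-zero vague limit of $p_n^2\,d\mu$ has
mass $1/N$ for an integer $N$, and is $1/N$ times a spectral measure of a
two-periodic Jacobi matrix. Every $N$ occurs. Simon's theorem for measures of
bounded support is the case $N=1$.

For matrix measures we prove that every vague limit with invertible mass has
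compact support, and we characterize the possible masses. We also classify the
limits without loss of mass. Both the quantization of mass and Simon's
convergence criterion fail for $2\times2$ measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A matrix Nevanlinna function is an analytic function $f$ on $\C\setminus\R$
with $f(\overline z)=f(z)^\dag$ and $\im f\ge0$ on the upper half-plane
$\C_+$. The representation theorem of Gr\"unbaum and Vel\'azquez
\cite[Theorem 4.1]{GV} matches these functions one-to-one with the positive
matrix measures $\nu$ on $\R$ such that $0<\nu(\R)\le1$, through
\begin{equation} \label{eq:rep}
 \int\frac{d\nu(t)}{1-zt}=(1-zf(z))^{-1}.
\end{equation}
It also shows that $f$ is the first return function (FR-function) of a
self-adjoint operator plus a term $-Dz^{-1}$, where $D=\nu(\R)^{-1}-1$. We
call $D$ the \emph{defect} of $f$. The infinite-dimensional version of this
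correspondence is already covered by the theory of Nevanlinna families, see
\cite[Theorem 3.9]{DHMS} and \cite{Ar}. We deal with its application to
orthogonal polynomials on the real line (OPRL).

Let $p_n$ be the orthonormal polynomials of a matrix measure $\mu$, and set
$d\mu_n=p_n^\dag\,d\mu\,p_n$. The Khrushchev formula of \cite[Theorem 7.1]{GV}
states that, if the block Jacobi matrix of $\mu$ is self-adjoint, then the
Nevanlinna function of $\mu_n$ is $g_n+f_n$. Here $f_n$ is a Schur iterate of
the function of $\mu$, and $g_n$ is a ratio of consecutive orthonormal
polynomials. On the unit circle, the analogous formula led Khrushchev to the
classification of the weak limits of $|\varphi_n|^2d\mu$ \cite{Kh1,Kh2}.
Building such a theory on the real line is proposed as a challenge in
\cite[Sect.~7]{GV}.

For scalar measures of bounded support the answer was known. Nevai \cite{Ne}
proved that $\mu_n$ converges when the Jacobi coefficients $a_n$, $b_n$ do.
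Simon \cite{Si} proved that $\mu_n$ converges weakly if and only if $b_n$,
$a_{2n}$ and $a_{2n+1}$ converge, and he computed the limits. This is the
closest precedent of our work. Breuer, Ryckman and Zinchenko \cite{BRZ}
recovered the theorems of Khrushchev and Simon by means of right limits, an
idea which we borrow. Related results concern compactly supported measures in
the plane \cite{Sim} and rescaled polynomials \cite{VA}.

For unbounded coefficients, the convergence of $g_n+f_n$ gives no control on
the moments of $\mu_n$, and mass may escape to infinity. A defect then appears
in the limit, which cannot happen on the unit circle. This raises three
questions:
\begin{itemize}
\item Does Khrushchev formula need a self-adjoint Jacobi matrix?
\item For which measures does $g_n+f_n$ converge, and what are the limits?
In particular, which defects arise?
\item What remains of the scalar answer for matrix measures?
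\end{itemize}

The first question is the easy one. The formula holds for every measure, see
Theorem~\ref{thm:K}.

Our main result, Theorem~\ref{thm:scalar}, answers the second question for all
scalar measures. The limits of $g_n+f_n$ are exactly the functions
\begin{equation} \label{eq:limits}
 f(z)=\frac1z\left(1-N\,
 \frac{\sqrt{\big((1-\beta z)^2-(\alpha+\alpha')^2z^2\big)
 \big((1-\beta z)^2-(\alpha-\alpha')^2z^2\big)}}{1-\beta z}\right),
\end{equation}
where $N\ge1$ is an integer, $\alpha,\alpha'\ge0$, $\beta\in\R$, and the root
equals $1$ at the origin. Thus \emph{the defect is always an integer},
$D=N-1$. Convergence holds precisely when the Jacobi matrix splits
asymptotically into clusters of $N$ strongly coupled sites, each of which acts
as one site of a two-periodic Jacobi matrix. Even for $N=1$ this extends
Simon's theorem, because bounded support is now a conclusion.

Concerning the third question, we prove that every matrix limit of $g_n+f_n$
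comes from a measure $\nu$ of compact support (Theorem~\ref{thm:support}). Its
possible masses $M=\nu(\R)$, hence the possible defects, are characterized by
a recursion on $d\times d$ matrices, $d$ being the size of the measure
(Theorem~\ref{thm:mass}). This forces $\tr M=d/N$ when the eigenvalues of $M$
are close to each other, although for $d=2$ the masses fill an open set. If
$M>\frac12$, then no mass is lost and the Jacobi matrix is bounded. The
constant $\frac12$ is optimal, and Theorem~\ref{thm:matrix} classifies these
limits. For $d\ge2$ and $M\ne1$ we do not obtain a list of the measures $\nu$.
Vague limits with singular mass, for which $g_n+f_n$ diverges, are not
considered.

The rest of the introduction collects notation and standard facts.
Section~\ref{sec:K} proves Khrushchev formula. Section~\ref{sec:RL} introduces
right limits which make sense for unbounded coefficients.
Section~\ref{sec:scalar} solves the scalar case, and Sections~\ref{sec:mass}
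and \ref{sec:matrix} treat matrix measures.

\subsection{Matrix measures and m-functions}

Throughout, $\mu$ is a positive $d\times d$ matrix measure on $\R$ with
$\mu(\R)=1$, finite moments and an infinite sequence of orthonormal
polynomials for $\ip pq=\int p^\dag d\mu\,q$. Scalars stand for multiples of
the identity. As in \cite{GV}, the polynomials are normalized so that
\begin{equation} \label{eq:rec}
 tp_n=p_{n+1}a_n+p_nb_n+p_{n-1}a_{n-1},\qquad a_n>0,\quad b_n=b_n^\dag,
 \quad p_0=1,\quad p_{-1}=0,
\end{equation}
see \cite{DPS}. We write $\J$ for the block Jacobi matrix and $\J_I$ for its
principal submatrix on an interval $I$ of integers.

The m-function of a finite positive matrix measure $\tau$ is
$m(z)=\int d\tau(t)/(t-z)$. Vague convergence means convergence against
continuous functions vanishing at infinity. We use the following standard
facts \cite{Akh,GT} without further mention.
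\begin{itemize}
\item For $z\in\C_+$, $m(z)$ vanishes on $\ker\tau(\R)$. On $\ran\tau(\R)$ it
has positive definite imaginary part, so it is invertible there. Also,
$-iy\,m(iy)\to\tau(\R)$ as $y\to\pm\infty$.
\item A sequence of measures with $\tau_n(\R)\le1$ has a vaguely convergent
subsequence. It converges vaguely iff the m-functions converge on
$\C\setminus\R$, or just on a non-empty open subset of $\C_+$. Their limit is
then the m-function of the vague limit.
\item A sequence of Nevanlinna functions bounded at $z=i$ has a subsequence
converging locally uniformly to a Nevanlinna function. For every Nevanlinna
function $h$, the limit $\lim_{y\to+\infty}\im h(iy)/y\ge0$ exists.
\end{itemize}

\subsection{Two-periodic measures}

Let $\alpha,\alpha'\ge0$ and $\beta=\beta^\dag$ be $d\times d$ matrices.
Consider the doubly infinite block Jacobi matrix with diagonal $\beta$ and
off-diagonal blocks $\dots,\alpha,\alpha',\alpha,\alpha',\dots$. It is
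invariant under every reflection exchanging two adjacent sites. Hence all the
sites have the same spectral measure, which we denote by
$\rho_{\alpha,\alpha',\beta}=\rho_{\alpha',\alpha,\beta}$.

Let $d=1$ and $w=\beta-z$. Taking Schur complements with respect to the two
half-lines adjacent to a site shows that the m-function $m$ of
$\rho_{\alpha,\alpha',\beta}$ satisfies
\begin{equation} \label{eq:per}
 m^{-1}=w-x-x',\qquad x(w-x')=\alpha^2,\qquad x'(w-x)=\alpha'^2,
\end{equation}
where $x$ and $x'$ are $\alpha^2$ and $\alpha'^2$ times the m-functions of
these half-lines. Any solution of \eqref{eq:per} has
$w(x-x')=\alpha^2-\alpha'^2$ and $w(x+x')=\alpha^2+\alpha'^2+2xx'$, so that
\begin{equation} \label{eq:per2}
 m^{-2}=w^2-2(\alpha^2+\alpha'^2)+(\alpha^2-\alpha'^2)^2w^{-2}.
\end{equation}
Therefore \eqref{eq:per} and $\im m>0$ determine $m$ on $\C_+$. Conversely,
$m$ determines $\beta$ and the unordered pair $\{\alpha,\alpha'\}$. If
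$\alpha\alpha'>0$, the measure has density
$$
 \frac{|t-\beta|}{\pi\sqrt{\big((\alpha+\alpha')^2-(t-\beta)^2\big)
 \big((t-\beta)^2-(\alpha-\alpha')^2\big)}},
 \qquad |\alpha-\alpha'|<|t-\beta|<\alpha+\alpha',
$$
while
$\rho_{\alpha,0,\beta}=\frac12(\delta_{\beta-\alpha}+\delta_{\beta+\alpha})$.
These are the limits found in \cite{Si}.

\section{Khrushchev formula for arbitrary measures}
\label{sec:K}

We use the Schur complement method of \cite{GV}, applied to the operator $T$
of multiplication by $t$ in $L^2_\mu$ instead of $\J$. This operator is
self-adjoint whether or not the polynomials are dense.

The maps $V_n\colon\C^d\to L^2_\mu$, $V_nv=p_nv$, are isometries with mutually
orthogonal ranges. Let $\HH_n$ be the orthogonal complement of the ranges of
$V_0,\dots,V_{n-1}$. The subspace $\HH_n^\bot$ is finite-dimensional and lies
in the domain of $T$. Hence $T$ differs by a bounded self-adjoint operator
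from the direct sum of its compressions to $\HH_n^\bot$ and $\HH_n$. In
particular the compression $T_n$ of $T$ to $\HH_n$ is self-adjoint. For
$z\in\C\setminus\R$ define
$$
\begin{gathered}
 G_{n,l}(z)=V_n^\dag(T-z)^{-1}V_l,\qquad G_n=G_{n,n},\qquad
 m_n(z)=V_n^\dag(T_n-z)^{-1}V_n,
 \\
 X_n=a_nm_{n+1}a_n,\qquad
 Y_{n+1}(z)=a_n\big[(\J_{\{0,\dots,n\}}-z)^{-1}\big]_{n,n}\,a_n,\qquad Y_0=0.
\end{gathered}
$$
Then $G_n$ is the m-function of $\mu_n$, while $X_n$ and $Y_{n+1}$ are
Nevanlinna functions with norm at most $\|a_n\|^2/|\im z|$. For a finite
interval $I$ we write $\Gamma_I=(G_{n,l})_{n,l\in I}$, and we abbreviate
$\Gamma_n=\Gamma_{\{n,n+1\}}$.

\begin{lem} \label{lem:window}
Let $I=\{k,\dots,l\}$, and let $E_n$ be the projection onto the $n$-th block.
Then
\begin{equation} \label{eq:window}
 \Gamma_I^{-1}=\J_I-z-Y_kE_k-X_lE_l,\qquad\qquad m_n^{-1}=b_n-z-X_n.
\end{equation}
\end{lem}

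\begin{proof}
Decompose $L^2_\mu$ into $\HH_k^\bot$, $\bigoplus_{n\in I}\ran V_n$ and
$\HH_{l+1}$. The diagonal blocks of $T$ are $\J_{\{0,\dots,k-1\}}$, $\J_I$ and
$T_{l+1}$. By \eqref{eq:rec}, the only other non-zero blocks are
$V_{k-1}a_{k-1}V_k^\dag$, $V_{l+1}a_lV_l^\dag$ and their adjoints. The first
identity is the Schur complement formula for the middle block of $(T-z)^{-1}$.
The second one is the same formula for $T_n$ on $\ran V_n\oplus\HH_{n+1}$.
\end{proof}

For intervals of one and two sites, \eqref{eq:window} reads
\begin{equation} \label{eq:12}
 G_n^{-1}=b_n-z-X_n-Y_n,\qquad
 \Gamma_n^{-1}=\begin{pmatrix}G_n^{-1}+X_n&a_n\\ a_n&G_{n+1}^{-1}+Y_{n+1}
 \end{pmatrix},
\end{equation}
and $G_{n+1}^{-1}+Y_{n+1}=m_{n+1}^{-1}$. If $l\le n$, the last block row of
$\Gamma_I^{-1}\Gamma_I=1$ for $I=\{l,\dots,n+1\}$ gives
$G_{n+1,l}=-m_{n+1}a_nG_{n,l}$, with a left factor independent of $l$. The
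first block row gives a similar relation for $l>n$. Hence
\begin{equation} \label{eq:markov}
 G_{n+1,l}=G_{n+1,n}G_n^{-1}G_{n,l}\quad(l\le n),\qquad
 G_{n,l}=G_{n,n+1}G_{n+1}^{-1}G_{n+1,l}\quad(l>n).
\end{equation}

The Schur algorithm on the real line \cite[Sect.~5]{GV} is given by $f_0=f$
and
$$
 f_{n+1}(z)=z^{-1}-f_n'(0)^{1/2}\,(f_n(z)-f_n(0))^{-1}f_n'(0)^{1/2},
$$
where values and derivatives at the origin are taken along the imaginary axis.

\begin{thm}[\bf Khrushchev formula] \label{thm:K}
Let $f_n$ be the Schur iterates of the Nevanlinna function of $\mu$. With no
assumption on $\J$, the Nevanlinna function of $\mu_n$ is
$$
 g_n+f_n,\qquad g_n(z)=p_n(z^{-1})^{-1}p_{n-1}(z^{-1})\,a_{n-1},\qquad g_0=0.
$$
The sequence $g_n+f_n$ converges pointwise on $\C\setminus\R$ iff $\mu_n$
converges vaguely to a measure $\nu$ with $\nu(\R)$ invertible. The limit is
then the Nevanlinna function of $\nu$.
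\end{thm}

\begin{proof}
By \eqref{eq:rep}, a measure with m-function $m$ has Nevanlinna function
$z^{-1}+m(z^{-1})^{-1}$. Put $h_n(z)=z^{-1}+m_n(z^{-1})^{-1}$, so that
$h_0=f_0$. Lemma~\ref{lem:window} gives $h_n(z)=b_n-a_nm_{n+1}(z^{-1})a_n$.
Since $-z^{-1}m_{n+1}(z^{-1})\to1$ as $z=iy\to0$, we have $h_n(0)=b_n$ and
$h_n'(0)=a_n^2$. Thus one step of the algorithm maps $h_n$ to $h_{n+1}$, and
$f_n(z)=h_n(z)=b_n-X_n(z^{-1})$.

The recurrence \eqref{eq:rec} yields
$$
 (p_0(z),\dots,p_{n-1}(z))
 =-(0,\dots,0,p_n(z)a_{n-1})\,(\J_{\{0,\dots,n-1\}}-z)^{-1}.
$$
The first entry shows that $p_n(z)$ is invertible, and the last one gives
$g_n(z)=-Y_n(z^{-1})$. By \eqref{eq:12},
$z^{-1}+G_n(z^{-1})^{-1}=g_n(z)+f_n(z)$.

Finally, $G_n(z)$ is bounded in $n$. So $G_n(z)^{-1}$ converges iff $G_n(z)$
has an invertible limit, which proves the remaining assertions.
\end{proof}

\section{Right limits for unbounded Jacobi matrices}
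\label{sec:RL}

In this section $\mu_n\to\nu$ vaguely and $M=\nu(\R)$ is invertible. We denote
by $G$ the m-function of $\nu$. The coefficients of $\J$ may diverge, so we
take limits of resolvents and imaginary parts instead.

By \eqref{eq:12}, $-\im G_n^{-1}=\im z+\im X_n+\im Y_n$. Hence $\im X_n(i)$
and $\im Y_n(i)$ are bounded, and the Nevanlinna functions $X_n-\re X_n(i)$
and $Y_n-\re Y_n(i)$ form normal families. By a diagonal argument, every
sequence $n_j\to\infty$ has a subsequence along which the following limits
exist for all $k\in\Z$ and all finite intervals $I\subset\Z$:
$$
 \big(p_{n_j+k}^\dag\,d\mu\,p_{n_j+l}\big)_{k,l\in I}\to\tau_I
 \ \text{ vaguely},\qquad
 \im X_{n_j+k}\to\xi_k,\qquad \im Y_{n_j+k}\to\eta_k.
$$
Here $\xi_k$ and $\eta_k$ are imaginary parts of Nevanlinna functions. We call
these data a {\bf right limit}. The diagonal blocks of $\tau_I$ are all equal
to $\nu$. We write $\Gamma_I^\infty=(G^\infty_{k,l})_{k,l\in I}$ for its
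m-function, and $\tau_k$, $\Gamma_k^\infty$ when $I=\{k,k+1\}$. From
\eqref{eq:window} and the identity
$\im\Gamma=-\Gamma^\dag(\im\Gamma^{-1})\Gamma$ we get
\begin{equation} \label{eq:im}
 -\im G^{-1}=\im z+\xi_k+\eta_k,\qquad
 \im\Gamma_k^\infty=(\Gamma_k^\infty)^\dag
 \begin{pmatrix}\im z+\eta_k&0\\0&\im z+\xi_{k+1}\end{pmatrix}\Gamma_k^\infty.
\end{equation}
The behaviour of these identities at infinity leads to the following notion.

\begin{defn} \label{def:chain}
Let $M>0$. An {\bf $M$-chain} is a sequence of pairs $(S_n,C_n)$ of
self-adjoint $d\times d$ matrices, indexed by $n\ge0$ or by $n\in\Z$, such that
$$
\begin{gathered}
 0\le S_n\le1-M,\qquad C_n^3=C_n,
 \\
 (1-C_n^2)(1-M-S_n)=0,\qquad S_{n+1}=C_n(M+S_n)C_n.
\end{gathered}
$$
We write $A_n=M+S_n$ and $P_n=C_n^2$.
\end{defn}

The matrix $P_n$ is an orthogonal projection and $A_n=1$ on $\ker P_n$, so
$P_n$ commutes with $A_n$. The unitary $C_n+1-P_n$ conjugates $A_nP_n$ into
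$S_{n+1}$. Thus each step of a chain adds $M$, replaces some eigenvalues equal
to $1$ by $0$, and changes the basis.

\begin{lem} \label{lem:chain}
For every right limit there is an $M$-chain $(S_k,C_k)_{k\in\Z}$ such that
$$
 \tau_k(\R)=\begin{pmatrix}M&M^{1/2}C_kM^{1/2}\\ M^{1/2}C_kM^{1/2}&M
 \end{pmatrix}.
$$
\end{lem}

\begin{proof}
Define $S_k=\lim_{y\to+\infty}y^{-1}M^{1/2}\eta_k(iy)M^{1/2}\ge0$. Since
$-y^{-1}\im G(iy)^{-1}\to M^{-1}$, the first identity in \eqref{eq:im} gives
$$
 1-M-S_k=\lim_{y\to+\infty}y^{-1}M^{1/2}\xi_k(iy)M^{1/2}\ge0.
$$
Fix $k$. Put $A=M+S_k$ and $S=S_{k+1}$, and write the lower left block of
$\tau_k(\R)$ as $M^{1/2}CM^{1/2}$. Evaluate the second identity in
\eqref{eq:im} at $z=iy$, multiply by $y$ and let $y\to+\infty$. The result is
$$
 \begin{pmatrix}1&C^\dag\\ C&1\end{pmatrix}=
 \begin{pmatrix}1&C^\dag\\ C&1\end{pmatrix}
 \begin{pmatrix}A&0\\ 0&1-S\end{pmatrix}
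 \begin{pmatrix}1&C^\dag\\ C&1\end{pmatrix}.
$$
The blocks $(2,2)$, $(2,1)$ and $(1,1)$ give, in this order,
\begin{equation} \label{eq:alg}
 S=CAC^\dag,\qquad SC=CA,\qquad (1-C^\dag C)(1-A)=0.
\end{equation}

We next show that $C=C^\dag$. The diagonal blocks of
$\Gamma_n^{-1}\Gamma_n=1$ give $a_nG_{n+1,n}=-X_nG_n$ and
$a_nG_{n,n+1}=-Y_{n+1}G_{n+1}$. Therefore
$$
 Q_n:=G_{n+1,n}G_n^{-1}-G_{n,n+1}G_{n+1}^{-1}=a_n^{-1}(Y_{n+1}-X_n).
$$
So $Q_n(iy)+Q_n(-iy)$ is a positive definite matrix times a self-adjoint one,
and has real spectrum. Take $n=n_j+k$, let $j\to\infty$ and then
$y\to+\infty$. We find that $2M^{1/2}(C-C^\dag)M^{-1/2}$ has real spectrum. As
$C-C^\dag$ is skew-adjoint, it vanishes.

The adjoint of $SC=CA$ is now $CS=AC$, so $AC^2=CSC=C^2A$. Then
\eqref{eq:alg} gives $CA=SC=CAC^2=C^3A$. Since $A\ge M$ is invertible,
$C^3=C$. Setting $C_k=C$ completes the proof.
\end{proof}

\section{The scalar case - Classification of the limits}
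\label{sec:scalar}

\begin{thm}[\bf Khrushchev theory for OPRL] \label{thm:scalar}
Let $\mu$ be any probability measure on $\R$ with infinite support and finite
moments. The following statements are equivalent:
\begin{itemize}
\item[{\it (i)}] $g_n+f_n$ converges pointwise on $\C\setminus\R$.
\item[{\it (ii)}] $p_n^2\,d\mu$ converges vaguely to a measure $\nu\ne0$.
\item[{\it (iii)}] There exist integers $N\ge1$, $0\le r<N$ and numbers
$\alpha,\alpha'\ge0$, $\beta\in\R$ with the following two properties, where
$I_q=\{r+qN,\dots,r+qN+N-1\}$.
\begin{itemize}
\item[{\it (a)}] The coefficient $a_{r+qN-1}$, which joins $I_{q-1}$ to $I_q$,
tends to $N\alpha$ for even $q$ and to $N\alpha'$ for odd $q$. Along the
remaining indices, $a_n\to\infty$.
\item[{\it (b)}] The $N\times N$ matrix $\J_{I_q}$ has an eigenvalue
$\lambda_q\to\beta$ with a unit eigenvector $\psi_q$ all of whose entries tend
to $N^{-1/2}$ in modulus.
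\end{itemize}
\end{itemize}
In this case $\J$ is self-adjoint,
$$
 \nu=\frac1N\,\rho_{\alpha,\alpha',\beta},
$$
and $g_n+f_n$ converges to \eqref{eq:limits}. All the values of
$N,\alpha,\alpha',\beta$ occur.
\end{thm}

\begin{proof}
The equivalence of {\it (i)} and {\it (ii)} is part of Theorem~\ref{thm:K}.
Formula \eqref{eq:limits} follows from the expression of $\nu$ and
\eqref{eq:per2}. The last assertion is Example~\ref{ex:all} below.

\medskip
\noindent\fbox{\it (ii) $\Rightarrow$ (iii)}
\smallskip

\emph{Step 1: the mass.} Take a right limit along $n_j$, with the chain given
by Lemma~\ref{lem:chain}. Now $C_k\in\{0,\pm1\}$, and we call $k$ a \emph{cut}
if $C_k=0$. At a cut, $S_k+M=1$ and $S_{k+1}=0$. At any other index,
$S_{k+1}=S_k+M$. Since $0\le S_k\le1$, there are infinitely many cuts in both
directions, and the distance $N$ between consecutive cuts satisfies $NM=1$.
Thus $M=1/N$ and the cuts form a residue class modulo $N$. We put $m=NG$.

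\emph{Step 2: the off-diagonal coefficients.} Let $n=n_j+k$. If $C_k=\pm1$,
then $\tau_k(\R)$ annihilates $(1,-C_k)^T$, and so does the positive measure
$\tau_k$. Hence $G^\infty_{k,k+1}=C_kG\ne0$ and $\det\Gamma^\infty_k=0$. By
\eqref{eq:12},
$$
 a_n=-G_{n,n+1}/\det\Gamma_n\to\infty.
$$
If $k$ is a cut, then $\Gamma_k^\infty$ is invertible and $\Gamma_n^{-1}$
converges. By \eqref{eq:12}, $a_n$, $X_n$ and $Y_{n+1}$ have finite limits.
The two diagonal entries of $\Gamma_k^\infty$ agree, hence so do those of its
inverse, and $X_n$, $Y_{n+1}$ have the same limit. Write
$a_n\to N\alpha_k$ and $X_n,Y_{n+1}\to Nx_k$. From
$X_n(G_{n+1}^{-1}+Y_{n+1})=a_n^2$ and the bound on $X_n$ we obtain
\begin{equation} \label{eq:cut}
 x_k(m^{-1}+x_k)=\alpha_k^2,\qquad |x_k(z)|\le N\alpha_k^2/\im z,
 \qquad z\in\C_+.
\end{equation}

\emph{Step 3: the clusters.} Let $k$ be a cut and $I=\{k+1,\dots,k+N\}$. The
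measure $\tau_I$ annihilates the vectors $e_l-C_le_{l+1}$, $k<l<k+N$.
Therefore $\Gamma_I^\infty=G\,\epsilon\epsilon^T$ for some
$\epsilon\in\{\pm1\}^N$. Pass to a further subsequence along which the
eigenvalues of $\J_{n_j+I}$ converge in $[-\infty,\infty]$ and a real
orthonormal basis of eigenvectors converges. Then
$$
 (\J_{n_j+I}-z)^{-1}\to R=\sum\frac{\psi\psi^T}{\lambda-z},
$$
where the sum runs over the limit eigenpairs with $\lambda$ finite. By
\eqref{eq:window},
\begin{equation} \label{eq:R}
 \Gamma_I^\infty-R=R\,\Sigma\,\Gamma_I^\infty,\qquad
 \Sigma=Nx_kE_{k+1}+Nx_{k+N}E_{k+N}.
\end{equation}
This shows that $R\ne0$ and that $R$ vanishes on $\epsilon^\bot$. Hence
exactly one limit eigenvalue $\beta_k$ is finite, and its eigenvector is
$\pm\epsilon/\sqrt N$. Inserting $R=\epsilon\epsilon^T/(N(\beta_k-z))$ into
\eqref{eq:R} gives
\begin{equation} \label{eq:cluster}
 m^{-1}=\beta_k-z-x_k-x_{k+N}.
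\end{equation}

By the bound in \eqref{eq:cut}, $\beta_k=\lim_{y\to+\infty}(m(iy)^{-1}+iy)$.
So $\beta_k$ is a number $\beta$ which depends only on $\nu$. Comparing
\eqref{eq:cluster} at consecutive cuts gives $x_{k+2N}=x_k$, and then
$\alpha_{k+2N}=\alpha_k$. Equations \eqref{eq:cut} and \eqref{eq:cluster} now
become the system \eqref{eq:per} with $\alpha=\alpha_k$ and
$\alpha'=\alpha_{k+N}$. We conclude that $N\nu=\rho_{\alpha,\alpha',\beta}$.
In particular, the pair $\{\alpha,\alpha'\}$ does not depend on the right
limit.

\emph{Step 4: the full sequence.} We have shown that every limit point in
$[0,\infty]^\Z$ of the shifts of $(a_n)$ is a shift of the sequence
$\mathbf a$ obtained by repeating
$$
 N\alpha,\underbrace{\infty,\dots,\infty}_{N-1},
 N\alpha',\underbrace{\infty,\dots,\infty}_{N-1}.
$$
Fix a metric on the compact space $[0,\infty]$, and let $\hat a_n$ be a value
of $\mathbf a$ nearest to $a_n$. By compactness, the distance from $a_n$ to
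$\hat a_n$ tends to $0$, and for large $n$ the string
$\hat a_n,\dots,\hat a_{n+2N}$ occurs in $\mathbf a$. So $\hat a_n$ is
eventually $2N$-periodic and agrees with one fixed shift of $\mathbf a$. This
is {\it (a)}, after exchanging $\alpha$ and $\alpha'$ if necessary.

Given any sequence $q_j\to\infty$, take a right limit along a subsequence of
$n_j=r+q_jN-1$. By {\it (a)} and Step 2, the index $0$ is a cut. Step 3 gives
{\it (b)} along a further subsequence, with $\lambda_q$ the eigenvalue nearest
to $\beta$. As $q_j$ was arbitrary, {\it (b)} holds.

\medskip
\noindent\fbox{\it (iii) $\Rightarrow$ (ii)}
\smallskip

We first check that the other eigenvalues of $\J_{I_q}$ diverge when $N\ge2$.
Take $\psi=\psi_q$ real, with $q$ so large that no entry vanishes. Then
$$
 \J_{I_q}-\lambda_q=B^TWB,\qquad
 (Bu)(n)=\frac{u(n+1)}{\psi(n+1)}-\frac{u(n)}{\psi(n)},\qquad
 W=\diag\big(-a_n\psi(n)\psi(n+1)\big),
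$$
where $n,n+1\in I_q$. Indeed, both sides have the same off-diagonal entries
and annihilate $\psi$. Since $|\psi(n)|\le1$, the $N-1$ singular values of $B$
are at least a constant $c>0$ depending only on $N$. For $u\perp\psi$ we get
$\|B^TWBu\|\ge c^2\min_n|W_{n,n}|\,\|u\|$, and this minimum tends to $\infty$
with $q$.

Write $\J=\mathcal D+\mathcal V$, where $\mathcal D$ is the direct sum of the
initial $r\times r$ block and the matrices $\J_{I_q}$. By {\it (a)},
$\mathcal V$ is bounded. Hence $\J$ is essentially self-adjoint on finitely
supported vectors, and $G_n(z)=[(\J-z)^{-1}]_{n,n}$ \cite{Akh}. Let $\Psi$ be
the isometry of $\ell^2$ given by $\Psi e_q=\psi_q$. By the previous
paragraph, $(\mathcal D-z)^{-1}-(\beta-z)^{-1}\Psi\Psi^\dag$ is compact. For
$\im z>\|\mathcal V\|$, the Neumann series in $\mathcal V$ gives
$$
 (\J-z)^{-1}=\Psi(\widetilde\J-z)^{-1}\Psi^\dag+\text{compact},
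 \qquad \widetilde\J=\beta+\Psi^\dag\mathcal V\Psi.
$$
Choose the signs of the vectors $\psi_q$ so that the tridiagonal matrix
$\widetilde\J$ has non-negative off-diagonal entries. These entries tend
alternately to $\alpha$ and $\alpha'$, and the diagonal is $\beta$. So each
moment $[\widetilde\J^{\,j}]_{q,q}$ tends to the $j$-th moment of
$\rho_{\alpha,\alpha',\beta}$. Since $\widetilde\J$ is bounded, for $n\in I_q$
we obtain
$$
 G_n(z)=\psi_q(n)^2\,[(\widetilde\J-z)^{-1}]_{q,q}+o(1)
 \longrightarrow\frac1N\int\frac{d\rho_{\alpha,\alpha',\beta}(t)}{t-z}.
$$
This proves {\it (ii)}.
\end{proof}

For $N=1$, statement {\it (iii)} says that $b_n$, $a_{2n}$ and $a_{2n+1}$
converge. Hence weak convergence of $p_n^2\,d\mu$, or merely a vague limit of
mass greater than $\frac12$, forces $\mu$ to have bounded support.

\subsection{Examples of loss of mass}

\begin{ex} \label{ex:all}
Fix $N,\alpha,\alpha',\beta$. Let $c_n=0$ if $n\equiv-1\pmod N$ and $c_n=n+1$
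otherwise. Put $b_n=\beta+c_{n-1}+c_n$, and $a_n=c_n$ whenever $c_n\ne0$.
Choose the remaining $a_n>0$ according to {\it (a)} with $r=0$. Then
$\psi_q(n)=(-1)^n/\sqrt N$ is an eigenvector of $\J_{I_q}$ with eigenvalue
$\beta$, so {\it (b)} holds.
\end{ex}

\begin{ex} \label{ex:half}
For $N=2$ and $r=0$, diagonalizing $\J_{I_q}$ turns {\it (b)} into
$$
 \frac{b_{2q}-b_{2q+1}}{a_{2q}}\to0,\qquad
 \frac{(b_{2q}-\beta)(b_{2q+1}-\beta)}{a_{2q}}-a_{2q}\to0.
$$
For instance, $a_{2q}=b_{2q}=b_{2q+1}=q+1$ and $a_{2q+1}=1$ give half of the
arcsine law,
$$
 p_n^2\,d\mu\to\frac{dt}{2\pi\sqrt{1-t^2}}\ \text{ on }(-1,1),\qquad
 g_n(z)+f_n(z)\to\frac{1-2\sqrt{1-z^2}}{z}.
$$
\end{ex}

\section{The matrix case - Support and mass of the limits}
\label{sec:mass}

We return to arbitrary $d$. The smallest and largest eigenvalues of $M$ are
denoted by $\theta_-$ and $\theta_+$.

\begin{thm}[\bf support of the limits] \label{thm:support}
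If $\mu_n\to\nu$ vaguely and $M=\nu(\R)$ is invertible, then $\nu$ has compact
support. Hence every limit of $g_n+f_n$ is the sum of $-Dz^{-1}$ and a
function analytic at the origin.
\end{thm}

\begin{proof}
Take a right limit and put $\EE_k=\ran\tau_k(\R)\subset\C^{2d}$. For
$z\in\C_+$, let $\Lambda_k(z)$ be the inverse of $\Gamma_k^\infty(z)$ on
$\EE_k$. The matrix
$\left(\begin{smallmatrix}1&C_k\\C_k&1\end{smallmatrix}\right)$ has spectrum
in $\{0,1,2\}$, so Lemma~\ref{lem:chain} gives $\tau_k(\R)\ge\theta_-$ on
$\EE_k$. Choose $t_0$ with $\tr\nu(\{|t|>t_0\})\le\theta_-/4$. Then
$\tau_k([-t_0,t_0])\ge\theta_-/2$ on $\EE_k$. This bounds
$\im\Gamma_k^\infty$ from below, and yields
$$
 \|\Lambda_k(z)\|\le\frac{2(t_0+|z|)^2}{\theta_-\im z},\qquad k\in\Z.
$$

For $u\in\ell^2(\Z;\C^d)$ write $\hat u_k=(u_k,u_{k+1})^T$. On the closed
subspace $\KK=\{u:\hat u_k\in\EE_k\text{ for all }k\}$ consider the form
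$$
 q_z(u,v)=\sum_k\ip{\hat u_k}{\Lambda_k(z)\hat v_k}
 -\sum_k\ip{u_k}{G(z)^{-1}v_k},
$$
which is bounded and analytic in $z$. By \eqref{eq:im},
$$
 \im\ip{\hat u_k}{\Lambda_k\hat u_k}=-\ip{u_k}{(\im z+\eta_k)u_k}
 -\ip{u_{k+1}}{(\im z+\xi_{k+1})u_{k+1}},
$$
and summation gives $\im q_z(u,u)=-\im z\,\|u\|^2$. The analytic function
$q_z(u,u)+z\|u\|^2$ is real, hence constant. So
$q_z(u,v)=\ip{u}{(L-z)v}$ for a bounded self-adjoint operator $L$ on $\KK$.

Fix $x\in\C^d$ and let $v_k=G^\infty_{k,0}(z)x$. This sequence is square
summable by Bessel's inequality and Fatou's lemma. By \eqref{eq:markov},
$$
 \hat v_k=\Gamma_k^\infty\binom{G^{-1}v_k}{0}\quad(k\ge0),\qquad
 \hat v_k=\Gamma_k^\infty\binom{0}{G^{-1}v_{k+1}}\quad(k<0).
$$
Thus $v\in\KK$. Moreover, the first sum in $q_z(u,v)$ contains every term of
the second one, with the term $k=0$ counted twice. Therefore
$q_z(u,v)=\ip{u_0}{x}$ for all $u\in\KK$. In terms of the map
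$\pi\colon\KK\to\C^d$, $\pi u=u_0$, this says that
$v=(L-z)^{-1}\pi^\dag x$. Hence $G(z)=\pi(L-z)^{-1}\pi^\dag$, and $\nu$ is
supported on the spectrum of $L$. The last assertion follows from
\eqref{eq:rep}.
\end{proof}

The next result shows that Lemma~\ref{lem:chain} contains every restriction on
the mass. Its proof builds a projection with prescribed diagonal by filling
eigenvalues up to $1$. A similar idea underlies the spectral tetris
constructions of frame theory, see \cite{CFHWZ}.

\begin{thm}[\bf characterization of the masses] \label{thm:mass}
For a $d\times d$ matrix $M>0$, the following statements are equivalent:
\begin{itemize}
\item[{\it (i)}] For some $\mu$, the measures $\mu_n$ converge vaguely to a
measure of mass $M$. Equivalently, $g_n+f_n$ has a limit with defect
$M^{-1}-1$.
\item[{\it (ii)}] There exists an $M$-chain $(S_n,C_n)_{n\ge0}$.
\item[{\it (iii)}] For some $\mu$, the measures $\mu_n$ converge vaguely to
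$M\delta_0$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{lem:chain} gives {\it (i) $\Rightarrow$ (ii)}, and
{\it (iii) $\Rightarrow$ (i)} is trivial. Assume {\it (ii)}. We work in the
space $\ell^2$ of $\C^d$-valued sequences indexed by $n\ge0$.

\emph{Step 1: two bounded operators.} Put $U_{n,n}=1$, and
$U_{n,l}=C_{n-1}\cdots C_l=U_{l,n}^\dag$ for $n>l$. The $C_n$ are
contractions, so iterating the recursion for $S_n$ gives
$$
 1\ge S_n\ge\sum_{k=l}^{n-1}U_{n,k}MU_{n,k}^\dag
 \ge\theta_-(n-l)\,U_{n,l}U_{n,l}^\dag.
$$
Hence $\|U_{n,l}\|\le\frac12$ whenever $n-l\ge4/\theta_-$, and $U_{n,l}$
decays exponentially in $|n-l|$. So $\Pi_0=(M^{1/2}U_{n,l}M^{1/2})_{n,l}$ is a
bounded self-adjoint operator with diagonal blocks $M$. Define
$$
 B\colon\ell^2\to\bigoplus_{n\ge0}\ran P_n,\qquad
 (Bu)_n=P_nv_n-C_nv_{n+1},\qquad v_n:=M^{-1/2}u_n.
$$
Then $(B^\dag w)_n=M^{-1/2}h_n$, with $h_0=w_0$ and $h_n=w_n-C_{n-1}w_{n-1}$.
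Since $w_n=\sum_{l\le n}U_{n,l}h_l$, the operator $B^\dag$ is bounded below,
so $B$ is onto.

\emph{Step 2: the projection $\Pi$ onto $\ker B$.} We claim that $\Pi-\Pi_0$
has finite rank. A vector in the $l$-th block column of $\Pi_0$ satisfies
$v_{n+1}=C_nv_n$ for $n\ge l$ and $v_n=C_nv_{n+1}$ for $n<l$. Either relation
gives $(Bu)_n=0$. Thus $\Pi_0=\Pi\Pi_0$, and taking adjoints,
$\Pi_0=\Pi_0\Pi$.

Now let $u\in\ker B$, so that $C_nv_{n+1}=P_nv_n$ and $C_nv_n=P_nv_{n+1}$. Put
$R_n=1-A_n$. The chain relations give $R_n=C_n(1-S_{n+1})C_n$, and $P_n$
commutes with $A_n$ and $S_{n+1}$. Consequently
$$
\begin{aligned}
 S_{n+1}v_{n+1}&=C_nA_nv_n=C_n(Mv_n+S_nv_n),
 \\
 R_nv_n&=C_n(1-S_{n+1})v_{n+1}=C_n(Mv_{n+1}+R_{n+1}v_{n+1}).
\end{aligned}
$$
Iterating these identities yields
$$
 S_nv_n=U_{n,0}S_0v_0+\sum_{l<n}U_{n,l}Mv_l,\qquad
 R_nv_n=\sum_{l>n}U_{n,l}Mv_l.
$$
Since $S_n+M+R_n=1$, we get $(\Pi_0u)_n=u_n-M^{1/2}U_{n,0}S_0v_0$. So
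$\Pi-\Pi_0=\Pi-\Pi_0\Pi$ has rank at most $d$. In particular
$\Pi_{n,n}\to M$.

\emph{Step 3: the measure.} The operator $W=\bigoplus_n(-(n+1)C_n)$ on
$\bigoplus_n\ran P_n$ is self-adjoint with compact inverse, and $B$ maps
$(\ker B)^\bot$ isomorphically onto this space. Hence $B^\dag WB$ is
self-adjoint, vanishes on $\ker B$ and has compact inverse on
$(\ker B)^\bot$. Its domain contains the finitely supported vectors. Its
matrix is block tridiagonal, with off-diagonal blocks
$(n+1)M^{-1/2}P_nM^{-1/2}\ge0$.

Add $1/(n+1)$ to each of these blocks. This compact perturbation gives a
self-adjoint operator $H$, whose matrix is a block Jacobi matrix with $a_n>0$,
such that $(H-z)^{-1}+z^{-1}\Pi$ is compact. Let $\mu$ be the spectral measure
of the site $0$ with respect to $H$. The polynomials defined by \eqref{eq:rec}
are orthonormal for $\mu$, and $\mu_n$ is the spectral measure of the site
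$n$. Therefore $G_n(z)\to-z^{-1}M$, which is {\it (iii)}.
\end{proof}

\begin{cor}[\bf quantization of the trace] \label{cor:trace}
If $\mu_n\to\nu$ vaguely and $M=\nu(\R)$ is invertible, there are positive
integers $N$, $N'$ such that
$$
 \theta_-\le\frac1N\le\frac{\tr M}{d}\le\frac1{N'}\le\theta_+.
$$
In particular, $\tr M=d/N$ if $\theta_+-\theta_-<\theta_-^2$, and $M=1$ if
$M>\frac12$.
\end{cor}

\begin{proof}
Take an $M$-chain. By Weyl's inequalities, the ordered eigenvalues of $M+S_n$
exceed those of $S_n$ by increments which lie in $[\theta_-,\theta_+]$ and add
up to $\tr M$. The eigenvalues of $S_{n+1}$ are those of $M+S_n$, with some
ones replaced by zeros. We can thus arrange the eigenvalues of
$S_0,S_1,\dots$ into $d$ sequences. Each of them grows by these increments,
and is reset to $0$ only upon reaching exactly $1$.

The sequences stay in $[0,1]$, so each one is reset infinitely often. If two
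consecutive resets are $N$ steps apart, the mean increment between them is
$1/N$, and so $1/N\in[\theta_-,\theta_+]$. Averaging over $n$ and over the $d$
sequences shows that $\tr M/d$ lies in the convex hull of these finitely many
numbers $1/N$. This is the stated inequality.

Two distinct numbers $1/N$, $1/N'$ in $[\theta_-,\theta_+]$ differ by at least
$1/(NN')\ge\theta_-^2$, which gives the first consequence. If $M>\frac12$,
then $N=1$ and $\tr M=d$. Since $M\le1$, this forces $M=1$.
\end{proof}

\subsection{Examples of masses which are not quantized}

The gap $\theta_-^2$ in Corollary~\ref{cor:trace} has the right order of
magnitude, and for $d=2$ the possible masses include an open set.

\begin{prop} \label{prop:open}
Let $d=2$, $M>0$ and $\theta_+-\theta_-\ge16\,\theta_+^2$. Then
$\mu_n\to M\delta_0$ vaguely for some $\mu$.
\end{prop}

\begin{proof}
We construct an $M$-chain. After a unitary conjugation we may take $M$ real,
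and all the matrices below are real symmetric. Put $t=\tr M$ and
$\Delta=\theta_+-\theta_-$. The hypothesis gives $t<\frac18$ and
$4t^2\le\Delta<t$.

Let $\gamma(A)$ be the distance between the eigenvalues of $A$, which is a
Euclidean norm of its traceless part. As $C$ runs over the reflections of
$\R^2$, $CAC$ runs over all the matrices with the spectrum of $A$. So, if
$\gamma(A)\ge\Delta$, a step $A\mapsto M+CAC$ adds $t$ to the trace and can
change $\gamma$ by any amount in $[-\Delta,\Delta]$.

Call $A$ \emph{full} if its eigenvalues are $1$ and
$s\in[\frac12,\frac12+t)$. Start with any full $A_0$, and note that
$S_0=A_0-M\ge0$. It suffices to continue the chain from a full $A_n$ to a
later full matrix.

Let $C_n$ be the projection onto the eigenvector of $s$. Then $A_{n+1}$ has
trace $s+t$ and $|\gamma(A_{n+1})-s|\le\Delta$. Choose the integer $k$ so that
$t'=s+(k+1)t\in[\frac32,\frac32+t)$. Then $kt>1-2t$, so
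$$
 k\Delta>\Delta+(1-3t)\Delta/t>\Delta+2t>|\gamma(A_{n+1})-(2-t')|.
$$
Both $\gamma(A_{n+1})$ and $2-t'$ exceed $\frac12-t>\Delta$. Hence $k$ steps
with reflections, changing $\gamma$ by equal amounts, lead to a matrix with
trace $t'$ and $\gamma=2-t'$. This matrix is full. The largest eigenvalue
increases during these $k$ steps and ends at $1$, so $A_l\le1$ throughout.
Theorem~\ref{thm:mass} now applies.
\end{proof}

\section{The matrix case - Limits without loss of mass}
\label{sec:matrix}

Each entry of a moment of
$\rho_{\alpha,\alpha',\beta}-\rho_{\tilde\alpha,\tilde\alpha',\tilde\beta}$ is
a polynomial in the entries of the six matrices. By Hilbert's basis theorem,
there is an integer $K=K(d)\ge2$ such that two such measures coincide whenever
their moments of orders $1,\dots,K$ do. The new point in the next theorem is
the boundedness of $\J$. After that we follow the moment method of \cite{Si}.

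\begin{thm}[\bf weak limits for matrix valued OPRL] \label{thm:matrix}
The following statements are equivalent:
\begin{itemize}
\item[{\it (i)}] $\mu_n$ converges vaguely to a measure $\nu$ with
$\nu(\R)>\frac12$.
\item[{\it (ii)}] The moments of $\mu_n$ of orders $1,\dots,K$ converge.
\item[{\it (iii)}] $\J$ is bounded, $b_n$ has a limit $\beta$,
$a_{n+2}-a_n\to0$, and $\rho_{\alpha,\alpha',\beta}$ is the same for all the
limit points $(\alpha,\alpha')$ of $(a_{n-1},a_n)$.
\end{itemize}
In this case $\nu=\rho_{\alpha,\alpha',\beta}$, and all these measures occur.
Moreover, $\mu_n\to\rho_{\alpha,\alpha,\beta}$ if and only if $a_n\to\alpha$
and $b_n\to\beta$.
\end{thm}

\begin{proof}
\quad

\noindent\fbox{\it (i) $\Rightarrow$ (ii)}
By Corollary~\ref{cor:trace}, $M=1$. Then every $M$-chain has $S_k=0$ and
$C_k^2=S_{k+1}=0$. So $\Gamma_k^\infty$ is invertible for every right limit,
which implies that $\Gamma_n(i)^{-1}$ is bounded in $n$. By \eqref{eq:12},
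$a_n$ is bounded. Then so are $X_n(i)$, $Y_n(i)$ and, by \eqref{eq:12} again,
$b_n$. Thus $\J$ is bounded and $\mu$ has compact support. This support
contains those of the measures $\mu_n$, so all their moments converge.

\smallskip
\noindent\fbox{\it (ii) $\Rightarrow$ (iii)}
The first two moments of $\mu_n$ are $b_n$ and $b_n^2+a_{n-1}^2+a_n^2$. Hence
$b_n$ has a limit $\beta$, $a_n$ is bounded and $a_{n+2}^2-a_n^2\to0$. The
square root is uniformly continuous on bounded sets of non-negative matrices,
so $a_{n+2}-a_n\to0$. Each moment of $\mu_n$ is a fixed polynomial in the
coefficients near $n$. Therefore
\begin{equation} \label{eq:mom}
 \int t^j\,d\mu_n-\int t^j\,d\rho_{a_{n-1},a_n,\beta}\to0,\qquad j\ge0.
\end{equation}
Thus all the limit points give the same first $K$ moments, hence the same
measure.

\smallskip
\noindent\fbox{\it (iii) $\Rightarrow$ (i)}
By \eqref{eq:mom}, the moments of $\mu_n$ tend to those of
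$\rho_{\alpha,\alpha',\beta}$. The supports are uniformly bounded, so
$\mu_n\to\rho_{\alpha,\alpha',\beta}$. Any choice with $b_n\to\beta$,
$a_{2n}\to\alpha$ and $a_{2n+1}\to\alpha'$ realizes this limit.

\smallskip
It remains to prove the ``only if'' part of the last assertion. Put
$c=\alpha^2+\alpha'^2$ and $e=\alpha\beta\alpha+\alpha'\beta\alpha'$. Counting
closed paths, the first three moments of $\rho_{\alpha,\alpha',\beta}$ are
$\beta$, $\beta^2+c$ and $\beta^3+\beta c+c\beta+e$. The trace of the fourth
one is
$$
 \tr\big(\beta^4+4\beta^2c+2\beta e+c^2+2\alpha^2\alpha'^2\big).
$$
So the measure determines $\beta$, $c$ and
$\tr(\alpha^2-\alpha'^2)^2=\tr c^2-4\tr(\alpha^2\alpha'^2)$. If
$\nu=\rho_{\alpha,\alpha,\beta}$, this trace vanishes. The only possible limit
point of $(a_{n-1},a_n)$ is then $(\alpha,\alpha)$.
\end{proof}

The strict inequality in {\it (i)} is needed for every $d$, as direct sums of
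copies of Example~\ref{ex:half} show. Our last example shows that {\it (iii)}
cannot be replaced by the convergence of $b_n$, $a_{2n}$ and $a_{2n+1}$ when
$d\ge2$.

\begin{ex}
Let $d=2$, and let $Q_n$ be the orthogonal projection onto
$(\cos\sqrt n,\sin\sqrt n)^T$. Take
$$
 b_n=0,\qquad a_{2n}=1+Q_n,\qquad a_{2n+1}=2-Q_n.
$$
Then $a_{n+2}-a_n\to0$. Up to order, every limit point of $(a_{n-1},a_n)$ is
$(1+Q,2-Q)$ for a rank one projection $Q$. This pair is the direct sum of the
scalar pairs $(2,1)$ and $(1,2)$, so its measure is $\rho_{1,2,0}$ times the
identity, whatever $Q$ is. Hence $\mu_n$ converges weakly, although neither
$a_{2n}$ nor $a_{2n+1}$ converges.
\end{ex}

\end{document}
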